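\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large Deviations on Half-Line at All Scales]{Large Deviations for Random Walks and L\'evy Processes on Half-Line at All Scales: Criteria and Classification of Rate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary sequence of random walks or L\'evy processes in $\R^d$ that obeys the law of large numbers on $[0,\infty)$, and an arbitrary speed. In a weighted Skorokhod $J_1$ metric we find necessary and sufficient conditions for the Local Large Deviation Principle, and for the Extended Large Deviation Principle with a rate function separated from zero. The local principle always holds along subsequences. We also describe all rate functions that occur: each is a convex action plus a sum of jump costs, and for L\'evy processes the action is given by a L\'evy--Khintchine formula. No exponential moments and no regularity of tails are assumed.
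\end{abstract}

\maketitle

\section{\bf Introduction}

Large deviations for trajectories with independent increments have been studied one regime at a time. When all exponential moments exist, the Large Deviation Principle (LDP) holds in the uniform metric \cite{M76}. Under Cram\'er's condition $[{\bf C}_0]$, which asks for exponential moments near zero only, there are the LDP in the weak topology \cite{LS} and the Extended LDP (ELDP) of Borovkov and Mogulskii \cite{BM10,BM} in metrics of type $M_2$ and $M_1$; see also \cite{V}. The passage to the half-line, in metrics that control the trajectory at infinity, was made in \cite{DP,KLM} and, under $[{\bf C}_0]$, by Klebaner and Mogulskii \cite{KM}. When $[{\bf C}_0]$ fails, there are separate theorems, with other speeds and rate functions, for Weibull tails \cite{G,BBRZ}, lognormal tails \cite{SR} and power tails \cite{B11,RBZ}.

For weak convergence, case-by-case results of this kind were superseded by the L\'evy--Khintchine formula, which lists all limits, and by Gnedenko's criterion, which says when a triangular array has a given limit. This paper proves the corresponding statements for large deviations of trajectories.

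Throughout, $s_n=s_n(t)$, $t\ge0$, is one of the following two families with values in $\R^d$.

{\it Random walks.} Here $s_n(t)=\sum_{i\le k_nt}\xi_{n,i}$, where the integers $k_n$ tend to infinity and, for each $n$, the vectors $\xi_{n,1},\xi_{n,2},\dots$ are i.i.d. We put $\nu_n:=k_n\PP(\xi_{n,1}\in\cdot)$.

{\it L\'evy processes.} Here each $s_n$ is a L\'evy process and $\nu_n$ is its L\'evy measure.

The dependence on $n$ is arbitrary. In particular, all normalisations $S_{[nt]}/x_n$ of a single random walk $S_k$ are covered. With
$$\|f\|:=\sup_{t\ge0}\frac{|f(t)|}{1+t},$$
our only standing assumption is the law of large numbers.

\smallskip
$[{\bf L}]$. {\it $\EE|s_n(1)|<\infty$, and $\|s_n\|\to0$ in probability.}
\smallskip

The speed $v=v_n\to\infty$ is also arbitrary. We show that large deviations of $s_n$ are governed by two characteristics: a convex function $\Lambda$, obtained from truncated cumulants, and a jump cost $j$, obtained from $\nu_n$. They exist along subsequences, and the local LDP holds exactly when they exist (Theorem 3.1). When they are positive, one explicit tail condition is necessary and sufficient for the ELDP (Theorem 3.2). Theorem 3.3 determines which pairs $(\Lambda,j)$ occur. As an application, Corollary 3.1 gives the ELDP for multivariate Weibull, lognormal and power tails at every scale above $\sqrt n$, including the critical scale at which Gaussian fluctuations and big jumps compete.

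Section 2 describes the space of trajectories. Section 3 states the results and compares them with earlier work. Sections 4--10 prove the theorems, and the Appendix proves the corollary.

\section{\bf The space $(\D,\rho)$.}

Let $\D$ consist of the c\`adl\`ag functions $f:[0,\infty)\to\R^d$ with $f(0)=0$ for which $f(t)/t$ has a finite limit at infinity. Let $\D^0$ be the subset where this limit is zero. By the strong law of large numbers, $s_n\in\D$ a.s. We write $\Delta f(t)=f(t)-f(t-)$.

On $[0,\infty)\times\R^d$ put
$$\rho_0((s,x),(t,y)):=|s-t|+\log\Big(1+\frac{|x-y|}{1+s\vee t}\Big).$$
This is a metric. Indeed, the triangle inequality is immediate if the intermediate point has time $u\le s\vee t$. If $u>s\vee t$, the larger denominator loses at most $u-s\vee t$ in the logarithms, while the time terms gain twice as much. Define
$$\rho(f,g):=\inf_\theta\sup_{t\ge0}\rho_0\big((\theta(t),f(\theta(t))),(t,g(t))\big),$$
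where $\theta$ runs over the increasing homeomorphisms of $[0,\infty)$. For every $\theta$,
\begin{equation}\label{r1}
\rho(f,g)\le\sup_t|\theta(t)-t|+\|f\circ\theta-g\|,
\end{equation}
so that $\rho(f,g)\le\|f-g\|$. Conversely, if $\rho(f,g)<\eps\le1/2$, then for some $\theta$ and all $t$
\begin{equation}\label{r2}
|\theta(t)-t|<\eps,\quad \|f\circ\theta-g\|\le2\eps,\quad |\Delta f(\theta(t))-\Delta g(t)|\le4\eps(1+t).
\end{equation}

Convergence in $\rho$ is $J_1$ convergence of the functions $f(t)/(1+t)$ on $[0,\infty]$. Hence the Borel $\sigma$-algebra is generated by the evaluations, and the topology is stronger than that of the weighted Borovkov metric used in \cite{KM}. We denote by $(B)$ the interior of a set $B$, and by $(B)_\eps$ and $(f)_\eps$ the open $\eps$-neighbourhoods in $\rho$.

\section{\bf Statements of main results. The rate function $J$.}

If numbers $a_n(\delta)$ are monotone in $\delta$, we write $\Lim a_n(\delta)=a$ when
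$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}a_n(\delta)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}a_n(\delta)=a.$$
Infinite values are allowed. For $J:\D\to[0,\infty]$ put $J(B):=\inf_BJ$ and $J(B+):=\lim_{\eps\downarrow0}J((B)_\eps)$. Following \cite{BM10}, we say that $s_n$ satisfies the {\it local LDP} with rate function $J$ if
$$\Lim\frac1v\log\PP(s_n\in(f)_\delta)=-J(f),\qquad f\in\D.$$
It satisfies the {\it ELDP} if $J$ is lower semi-continuous and, for all Borel sets $B$,
\begin{equation}\label{eldp}
\begin{split}
\limsup_{n\to\infty}\frac1v\log\PP(s_n\in B)&\le-J(B+),\\
\liminf_{n\to\infty}\frac1v\log\PP(s_n\in B)&\ge-J((B)).
\end{split}
\end{equation}
The ELDP implies the local LDP with the same rate function.

Introduce the truncated cumulant and its Legendre transform,
\begin{align*}
A_{n,\delta}(\lambda)&:=\frac1v\log\EE\big[e^{v\lambda\cdot s_n(1)};\ |\Delta s_n(t)|\le\delta\text{ for all }t\le1\big],\\
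\Lambda_{n,\delta}(\alpha)&:=\sup_\lambda\{\lambda\cdot\alpha-A_{n,\delta}(\lambda)\}.
\end{align*}
For random walks, $A_{n,\delta}(\lambda)=\frac{k_n}v\log\EE[e^{v\lambda\cdot\xi_{n,1}};|\xi_{n,1}|\le\delta]$. As $\delta$ decreases, $A_{n,\delta}$ decreases and $\Lambda_{n,\delta}$ increases. We say that {\it the characteristics $(\Lambda,j)$ exist} if the limits
\begin{align}
\Lambda(\alpha)&:=\Lim\ \inf\{\Lambda_{n,\delta}(\beta):|\beta-\alpha|<\delta\},&&\alpha\in\R^d,\label{La}\\
j(x)&:=-\Lim\frac1v\log\nu_n\{y:|y-x|<\delta\},&&x\ne0,\label{j}
\end{align}
exist. We set $j(0):=0$.

Given $\Lambda$, let $A(\lambda):=\sup_\alpha\{\lambda\cdot\alpha-\Lambda(\alpha)\}$. Let $G$ be the relative interior of $\dom A=\{A<\infty\}$, let $V$ be the linear span of $\dom A$, and let $\pi$ be the orthogonal projection onto $V$. Call a pair $(\Lambda,j)$ {\it admissible} if

(a) $\Lambda:\R^d\to[0,\infty]$ is convex and lower semi-continuous, and $\Lambda(0)=0$;

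(b) $j:\R^d\setminus\{0\}\to[0,\infty]$ is lower semi-continuous;

(c) for each $\lambda\in G$, the inequality $j(x)\ge\lambda\cdot x$ holds in a neighbourhood of $0$.

\noindent By convex duality, (a) implies
\begin{equation}\label{dual}
A\ge A(0)=0,\qquad\Lambda(\alpha)=\sup_{\lambda\in G}\{\lambda\cdot\alpha-A(\lambda)\}=\Lambda(\pi\alpha).
\end{equation}

\begin{lemma}\label{L31}
I. If the characteristics exist, they form an admissible pair.

II. In that case, for any $\lambda\in G$ and $\eta>0$ there are $\delta_0>0$ and $\lambda_n\to\lambda$, with $\pi\lambda_n=\lambda$, such that
$$\limsup_{n\to\infty}A_{n,\delta}(\lambda_n)\le A(\lambda)+\eta\quad\text{for all }\delta\le\delta_0.$$

III. Let $A:\R^d\to[0,\infty]$ be a convex lower semi-continuous function whose domain has interior points. If $\Lim A_{n,\delta}(\lambda)=A(\lambda)$ for all $\lambda$ off the boundary of $\dom A$, then the limit \eqref{La} exists and is the Legendre transform of $A$.
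\end{lemma}

For a continuous function $g$ consider the deviation integral of \cite{BM},
$$I(g):=\sup_{0=t_0<\dots<t_m}\ \sum_{i=1}^m(t_i-t_{i-1})\,\Lambda\Big(\frac{g(t_i)-g(t_{i-1})}{t_i-t_{i-1}}\Big).$$
For absolutely continuous $g$ it equals $\int_0^\infty\Lambda(g'(t))dt$, by Jensen's inequality and Fatou's lemma. If $g$ has locally bounded variation, let $g^c(t):=g(t)-\sum_{s\le t}\Delta g(s)$. The rate function is
\begin{equation}\label{J}
J(f):=I((\pi f)^c)+\sum_{t>0}j(\Delta f(t))
\end{equation}
if $f\in\D^0$ and $\pi f$ has locally bounded variation, and $J(f):=\infty$ otherwise.

\begin{theorem}\label{T1}
Assume $[{\bf L}]$, and let $v_n\to\infty$ be arbitrary.

I. Every subsequence contains a further subsequence along which the characteristics exist.

II. The family $s_n$ satisfies the local LDP in $(\D,\rho)$ if and only if the characteristics exist. The rate function is then given by \eqref{J}.
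\end{theorem}

Call a rate function {\it separated from zero} if $\inf_{\|f\|\ge\eps}J(f)>0$ for every $\eps>0$. Under the ELDP this just says that each probability $\PP(\|s_n\|\ge\eps)$ is exponentially small at the chosen speed. Put $L_N:=\{x\in\R^d:j(x)<N\}$ and consider two conditions.

\smallskip
$[{\bf S}]$. {\it $\Lambda(\alpha)>0$ for $\alpha\ne0$, and $\inf_{|x|\ge\eps}j(x)>0$ for every $\eps>0$.}

$[{\bf T}]$. {\it For all $\eps>0$ and $N>0$}
$$\limsup_{n\to\infty}\frac1v\log\int(\dist(x,L_N)-\eps)^+\,\nu_n(dx)\le-N.$$

\begin{theorem}\label{T2}
Assume $[{\bf L}]$. The family $s_n$ satisfies the ELDP in $(\D,\rho)$ with a rate function separated from zero if and only if the characteristics exist and $[{\bf S}]$, $[{\bf T}]$ hold. In this case $\pi$ is the identity and the rate function is \eqref{J}. Moreover, the upper bound in \eqref{eldp} remains true when $J(B+)$ is defined through the smaller neighbourhoods in the norm $\|\cdot\|$.
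\end{theorem}

Covering compact sets by small balls shows that $[{\bf T}]$ holds whenever $j$ exists and
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1v\log\int_{|x|>R}|x|\,\nu_n(dx)=-\infty.
\end{equation}
Unlike \eqref{tight}, condition $[{\bf T}]$ also allows power and lognormal tails, for which there is no exponential tightness.

Without $[{\bf S}]$ the sufficiency part is false. Take $d=1$, $v=n^2$, and the compound Poisson process with jumps $1+1/n$ and $-1$, each at rate $1/n$. Then $[{\bf T}]$ holds, and $J$ is finite only on integer-valued paths. So $J(B+)=\infty$ for $B=\{f:\dist(f(1),\mathbb Z)\ge1/4\}$. But $[n/2]$ upward jumps before time $1$ lead into $B$ and have probability $e^{-o(v)}$.

\begin{theorem}\label{T3}
I. A pair $(\Lambda,j)$ is the pair of characteristics of some family of random walks satisfying $[{\bf L}]$, at some speed, if and only if it is admissible.

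II. Let $\Lambda(\alpha)>0$ for $\alpha\neq0$. The pair arises in the same way from L\'evy processes if and only if it is admissible and, for some non-negative definite matrix $\Sigma$ and L\'evy measure $\Pi$,
\begin{equation}\label{LK}
A(\lambda)=\tfrac12\lambda\cdot\Sigma\lambda+\int(e^{\lambda\cdot y}-1-\lambda\cdot y)\,\Pi(dy),\qquad\lambda\in G.
\end{equation}
\end{theorem}

Thus the rate functions in part II are described by quadruples $(\Sigma,\Pi,G,j)$. The open convex set $G$ may be smaller than the domain of convergence of the integral. In the construction of Section 10 the four entries come, respectively, from diffusion, from jumps of order $1/v$, from jumps of order between $1/v$ and $1$, and from jumps of order $1$.

\medskip
We now relate these theorems to earlier results. In the setting of \cite{KM}, that is under $[{\bf C}_0]$ with zero mean and $x_n\sim n=v$, Lemma 3.1 III shows that $\Lambda$ is the classical deviation function. Chebyshev's inequality gives $[{\bf S}]$ and \eqref{tight} as soon as $j$ exists. So the ELDP holds in the stronger metric $\rho$, in any dimension, precisely when the limit \eqref{j} exists. The Borovkov metric does not detect $j$, because in that metric a steep slope is close to a jump.

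General criteria for triangular arrays were previously available for rate functions with compact level sets; see Puhalskii \cite{P} and Arcones \cite{Ar}. In $(\D,\rho)$ compactness forces $j(x)=\infty$ for $x\ne0$, since a jump may occur arbitrarily early. The local principle in \cite{BB} allows dependent increments, but assumes an essentially smooth limiting cumulant and a deterministic bound on oscillations. That convergence of truncated cumulants is necessary for large deviations of random variables goes back to Lynch \cite{Ly}; on criteria for the local LDP see also \cite{KB}. Separating small and big jumps is a classical device \cite{N}, and \eqref{La} is a variant of epi-convergence \cite{RW}. Our $A$ need not be smooth or steep, so tilting alone does not give the lower bound; the missing estimate is Lemma 6.2. For the upper bound, the finite nets used in \cite{BM,KM} are replaced by a pathwise approximation, Lemma 4.3.

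\medskip
Finally, let $S_k$ be a single random walk with centred steps distributed as $\xi\in\R^d$, and let $s_n(t)=S_{[nt]}/x_n$. Suppose that outside a ball $\xi$ has a density
\begin{equation}\label{dens}
|y|^{-d-2}\exp\{-(h(y/|y|)+o(1))\,\ell(|y|)\},\qquad|y|\to\infty.
\end{equation}
Here $h$ is positive and continuous on the unit sphere. The function $\ell$ is non-decreasing and regularly varying with index $\gamma\in[0,1)$, and $\liminf_{x\to\infty}\ell(x)/\log x>0$. Put $h(y):=|y|^\gamma h(y/|y|)$, and let $\Sigma$ be the covariance matrix of $\xi$.

\begin{corollary}\label{C}
Let $x_n/\sqrt n\to\infty$ and $v=\min\{x_n^2/n,\ell(x_n)\}$, and suppose that
$$\frac{x_n^2}{nv}\to a\in[1,\infty],\qquad\frac{\ell(x_n)}v\to b\in[1,\infty],\qquad\frac{\log(x_n^2/n)}v\to c.$$
Then $s_n$ satisfies the ELDP in $(\D,\rho)$. With the convention $\infty\cdot0=0$,
$$J(f)=\frac a2\int_0^\infty|\Sigma^{-1/2}f'(t)|^2dt+\sum_{t:\,\Delta f(t)\ne0}\big(b\,h(\Delta f(t))+c\big)$$
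if $f$ has locally bounded variation and $f^c$ is absolutely continuous, and $J(f)=\infty$ otherwise.
\end{corollary}

For $x_n=n$ this is a half-line counterpart of \cite{BBRZ,SR,B11} that allows dependent coordinates. For $\ell(x)=x^\gamma$ and $x_n=n^{1/(2-\gamma)}$ both terms are present. The earlier results we know at this scale concern sums and order statistics \cite{N,BKLP,KLP,Ja}; for sums of stretched exponential vectors see \cite{GPT}. For a density of order $|y|^{-d-\beta}$ with $\beta>2$, and $x_n=\sqrt{n\log n}$, the rate function at speed $\log n$ is the Mumford--Shah energy
$$\frac12\int_0^\infty|\Sigma^{-1/2}f'(t)|^2dt+\Big(\frac\beta2-1\Big)\#\{t:\Delta f(t)\ne0\}.$$

\section{\bf Proofs of Theorems 3.1 and 3.2.}

We rely on three lemmas, proved in Sections 7--9. Each assumes that the characteristics exist, and $J$ is given by \eqref{J}.

\begin{lemma}\label{L41}
For all $f\in\D$ and $\eps>0$
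$$\liminf_{n\to\infty}\frac1v\log\PP(s_n\in(f)_\eps)\ge-J(f).$$
\end{lemma}

\begin{lemma}\label{L42}
For all $f\in\D$
$$\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1v\log\PP(s_n\in(f)_\eps)\le-J(f).$$
\end{lemma}

\begin{lemma}\label{L43}
Assume $[{\bf S}]$ and $[{\bf T}]$, and let $\eps>0$, $0<N'<N$. For all large $n$, outside an event of probability at most $e^{-vN'}$, there is $g\in\D$ with
$$\|s_n-g\|\le6\eps,\qquad J(g)<N.$$
\end{lemma}

Let $m_n$ be Lebesgue measure on $(0,\infty)$ in the L\'evy case. For random walks let $m_n$ have mass $1/k_n$ at each point $i/k_n$, $i\ge1$. Put $\langle t\rangle:=m_n(0,t]$. The points $(t,\Delta s_n(t))$ with $\Delta s_n(t)\ne0$ have intensity $M_n:=m_n\otimes\nu_n$. In both cases independence gives, for Borel subsets $E,E_i$ of $(0,\infty)\times(\R^d\setminus\{0\})$ and Borel $u\ge0$,
\begin{gather}
\PP(\text{there is a point in }E)\ge1-e^{-M_n(E)},\label{p1}\\
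\PP(\text{there are distinct points in }E_1,\dots,E_K)\le\prod_iM_n(E_i),\label{p2}\\
\EE\exp\sum_{\text{points in }E}u\le\exp\int_E(e^u-1)\,dM_n.\label{p3}
\end{gather}

\begin{proof}[Proof of Theorem 3.1]
$I$. Choose a subsequence along which $\inf_O\Lambda_{n,\delta}$ and $v^{-1}\log\nu_n(O)$ converge in $[-\infty,\infty]$ for all rational balls $O$ and rational $\delta$. Let $a_n(\delta)$ be the infimum in \eqref{La}. Given $\delta$, take a rational $\delta'<\delta$ and a rational ball $O$ lying between the balls of radii $\delta'$ and $\delta$ about $\alpha$. Then
$$a_n(\delta)\le\inf_O\Lambda_{n,\delta'}\le a_n(\delta').$$
Hence $\limsup a_n(\delta)\le\liminf a_n(\delta')$, and the limit \eqref{La} exists. The same argument applies to \eqref{j}.

$II$. Sufficiency is given by Lemmas 4.1 and 4.2. Conversely, let the local LDP hold with a rate function $J'$. If $(\Lambda,j)$ are the characteristics along some subsequence, then $J'=J$ by sufficiency. Therefore
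\begin{equation}\label{ident}
\Lambda(\alpha)=J'\big(\alpha(\cdot\wedge1)\big),\qquad j(x)=J'(x{\bf 1}_{[1,\infty)}),
\end{equation}
so these functions do not depend on the subsequence.

Fix $\alpha$. Applying part $I$ to a subsequence that realises $\limsup a_n(\delta)$, we get $\limsup a_n(\delta)\le\Lambda(\alpha)$ for each $\delta$. Next let $a^-:=\lim_{\delta\downarrow0}\liminf a_n(\delta)$. Choose $n_i\uparrow\infty$ with $a_{n_i}(1/i)\le a^-+1/i$. Part $I$ applied to $(n_i)$ gives $\Lambda(\alpha)\le a^-$. Thus \eqref{La} exists along the whole sequence, and likewise \eqref{j}.
\end{proof}

\begin{proof}[Proof of Theorem 3.2]
$(i)$. Sufficiency. By $[{\bf S}]$, convexity and lower semi-continuity, for each $r>0$ there is $c>0$ with $\Lambda(\alpha)\ge c|\alpha|$ for $|\alpha|\ge r$. Then $A(\lambda)\le r|\lambda|$ for $|\lambda|\le c$. Hence
\begin{equation}\label{small}
V=\R^d,\qquad0\in G,\qquad A(\lambda)=o(|\lambda|)\quad\text{as }\lambda\to0.
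\end{equation}
Together with (c) and $[{\bf S}]$ this gives $j(x)\ge c'(|x|\wedge1)$ for some $c'>0$.

Let $\|f\|\ge\eps$ and $J(f)<\infty$. Either $\sum_t|\Delta f(t)|\ge\eps/3$, or $|f^c(t)|\ge\eps(1+t)/3$ for some $t$. In the second case
$$J(f)\ge t\Lambda\Big(\frac{f^c(t)}t\Big)\ge\Lambda\Big(\frac{f^c(t)}{1+t}\Big)\ge\inf_{|\alpha|\ge\eps/3}\Lambda(\alpha)>0.$$
So $J$ is separated from zero. Like every rate function of a local LDP, it is lower semi-continuous.

The lower bound in \eqref{eldp} follows from Lemma 4.1. Suppose that $J\ge N$ on the $7\eps$-neighbourhood of $B$ in the norm $\|\cdot\|$. Then $\{s_n\in B\}$ lies in the exceptional event of Lemma 4.3, for every $N'<N$. This is the strengthened upper bound.

$(ii)$. Necessity. By Theorem 3.1 the characteristics exist and the rate function is $J$. Condition $[{\bf S}]$ follows from \eqref{ident}. To check $[{\bf T}]$ we may take $\eps\le1$. Put
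$$E:=\{(t,x):\dist(x,L_N)>\eps(1+t)/2\},$$
and let $B$ be the open set of those $f$ for which $(t,\Delta f(t))\in E$ for some $t$. By \eqref{r2}, every $g\in(B)_{\eps/8}$ has a jump outside $L_N$. Hence $J(B+)\ge N$, and \eqref{eldp}, \eqref{p1} give $\limsup v^{-1}\log M_n(E)\le-N$. Since $m_n(0,t)\ge t-1$,
$$M_n(E)\ge\frac2\eps\int(\dist(x,L_N)-\eps)^+\,\nu_n(dx),$$
and $[{\bf T}]$ follows.
\end{proof}

\section{\bf Proof of properties of the characteristics, Lemma 3.1.}

Let $\Sigma_n$ be the Gaussian covariance of $s_n$, and $b_{n,\delta}$ its drift for the truncation level $\delta$. For random walks these are $0$ and $\int_{|x|\le\delta}x\,\nu_n(dx)$. Put
$$\psi(u):=u\cdot b_{n,\delta}+\tfrac12u\cdot\Sigma_nu+\int_{|x|\le\delta}(e^{u\cdot x}-1-u\cdot x)\,\nu_n(dx)-\nu_n(|x|>\delta).$$
For L\'evy processes and random walks, respectively,
\begin{equation}\label{psi}
vA_{n,\delta}(\lambda)=\psi(v\lambda),\qquad vA_{n,\delta}(\lambda)=k_n\log\big(1+\psi(v\lambda)/k_n\big).
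\end{equation}
By $[{\bf L}]$ and the classical criterion for convergence to a degenerate law \cite[Ch.~15]{Ka}, for each $\delta>0$
\begin{equation}\label{deg}
\nu_n(|x|>\delta)+|b_{n,\delta}|+\tr\Sigma_n+\int_{|x|\le\delta}|x|^2\nu_n(dx)\to0.
\end{equation}
In particular, for large $n$ the function $A_{n,\delta}$ is finite, smooth and convex, and both $A_{n,\delta}(0)$ and $\nabla A_{n,\delta}(0)$ tend to zero.

\begin{proof}[Proof of Lemma 3.1]
$I$, properties (a) and (b). Lower semi-continuity is built into \eqref{La} and \eqref{j}, and $j\ge0$ by \eqref{deg}. The minimum of $\Lambda_{n,\delta}$ equals $-A_{n,\delta}(0)\ge0$ and is attained at $\nabla A_{n,\delta}(0)$. So $\Lambda\ge\Lambda(0)=0$. By monotonicity in $\delta$ and a diagonal argument, for every $\alpha$ and every fixed $\delta$ there are $\alpha_n$ with
\begin{equation}\label{rec}
\alpha_n\to\alpha,\qquad\limsup_{n\to\infty}\Lambda_{n,\delta}(\alpha_n)\le\Lambda(\alpha).
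\end{equation}
Taking convex combinations of such sequences shows that $\Lambda$ is convex.

$II$. First let $\mu\in\dom A$ and $r>0$. Put $R:=(A(\mu)+2r)/r$ and
$$\phi_n(x):=\Lambda_{n,\delta}(x)-\mu\cdot x+A(\mu)+r.$$
We have $\Lambda(x)\ge\mu\cdot x-A(\mu)$. By \eqref{La} and a finite covering, there is $\delta$ such that $\phi_n\ge0$ on $\{|x|\le R+1\}$ for large $n$. By \eqref{rec} there are $\alpha_n\to0$ with $\phi_n(\alpha_n)\le rR$ for large $n$. Convexity now gives $\phi_n(x)\ge-r|x-\alpha_n|$ for all $x$. Separating the convex and the concave function by an affine one, we find $u_n$ with $|u_n|\le r$ and $\phi_n(x)\ge u_n\cdot(x-\alpha_n)$. By duality,
$$A_{n,\delta}(\mu+u_n)\le A(\mu)+2r\quad\text{for large }n.$$
By \eqref{rec}, every limit point $\mu'$ of $\mu+u_n$ satisfies $\mu'\cdot\alpha-\Lambda(\alpha)\le A(\mu)+2r$ for all $\alpha$. So $\mu'\in V$, and $\dist(\mu+u_n,V)\to0$.

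Now let $\lambda\in G$. Take a simplex of full dimension in $V$ that has $\lambda$ in its relative interior and $A\le A(\lambda)+\eta/2$ at its vertices. Perturb each vertex as above, with a small $r\le\eta/4$. Then $\lambda$ is a convex combination of the projections of the perturbed vertices. The same combination of the perturbed vertices themselves is the required $\lambda_n$.

$I$, property (c). Take $\lambda_n$ and $\delta=\delta_0$ from part $II$ with $\eta=1$. For $y\geq0$ we have $k(e^{y/k}-1)\le ye^{y/k}$. Since $k_n\to\infty$, \eqref{psi} gives $\psi(v\lambda_n)\le e^{o(v)}$ in both cases. By \eqref{deg},
$$\int_{|y|\le\delta}(e^{v\lambda_n\cdot y}-1-v\lambda_n\cdot y)\,\nu_n(dy)\le e^{o(v)}.$$
The integrand is non-negative. If $|x|<\delta$ and $\lambda\cdot x>0$, restriction to small balls about $x$ yields $j(x)\ge\lambda\cdot x$.

$III$. Let $A^*$ be the Legendre transform of $A$. Use $\Lambda_{n,\delta}(\beta)\ge\lambda\cdot\beta-A_{n,\delta}(\lambda)$ for $\lambda$ in the interior of $\dom A$. This shows that the lower limit in \eqref{La} is at least $A^*(\alpha)$.

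For the upper limit choose $\delta_n\to0$ so that $A_{n,\delta_n}\to A$ on a countable dense set. We quote \cite[Theorems 7.17 and 11.34]{RW}: if proper lower semi-continuous convex functions converge on a dense set to such a function whose domain has interior points, then they epi-converge, and so do their Legendre transforms. In particular, there are $\alpha_n\to\alpha$ with $\Lambda_{n,\delta_n}(\alpha_n)\to A^*(\alpha)$. It remains to note that $\Lambda_{n,\delta}\le\Lambda_{n,\delta_n}$ for large $n$.
\end{proof}

\section{\bf Auxiliary statements.}

For $f\in\D$ let $f^\delta$ be $f$ with all jumps of length greater than $\delta$ subtracted. For a given $\delta$ write
$$s_n=Z+Y,\qquad Z:=s_n^\delta.$$

\begin{lemma}\label{L61}
Conditionally on $Y$, the process $Z$ has independent increments. If $c\ge0$ and $c\ge A_{n,\delta}(\lambda)-A_{n,\delta}(0)$, then $\exp\{v(\lambda\cdot Z(t)-c\langle t\rangle)\}$ is conditionally a supermartingale.
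\end{lemma}

\begin{proof}
In the L\'evy case $Z$ is independent of $Y$, and $\log\EE e^{v\lambda\cdot Z(1)}=v(A_{n,\delta}(\lambda)-A_{n,\delta}(0))$. For random walks, $Z$ does not move at the jump times of $Y$. Its other steps are independent and have the law of $\xi_{n,1}$ given $|\xi_{n,1}|\le\delta$.
\end{proof}

The constant in the next estimate does not depend on the shape of the covariance matrix, which in our application may degenerate in an arbitrary way. We use the theorem of B\'ar\'any and Grinberg \cite{BG}: {\it any finite sequence of vectors of length at most $1$ in $\R^d$ can be given signs so that all partial sums have length at most $2d$.} Repeated halving by a choice of signs is an idea from the theory of rearrangements, cf.~\cite{Ch}.

\begin{lemma}\label{L62}
There is $C=C(d)$ with the following property. If $X$ is a centred random walk or L\'evy process with jumps of length at most $\delta$, then for all $T>0$ and $r\ge C\delta$
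$$\PP\Big(\sup_{t\le T}|X(t)|\le r\Big)\ge\exp\Big\{-C\Big(1+\frac{\EE|X(T)|^2}{r^2}\Big)\Big\}.$$
\end{lemma}

\begin{proof}
Let $X_i=\zeta_1+\dots+\zeta_i$ be a random walk, $\sigma^2:=\EE|\zeta_1|^2$, and
$$q(k,R):=-\log\PP\Big(\max_{i\le k}|X_i|\le R\Big).$$
We claim that for $b\ge2\delta$
\begin{equation}\label{halve}
q(k,R+(4d+2)b)\le\Big(1+\frac{\delta^2}{b^2}\Big)q(2k,2R)+1+\frac{4k\sigma^2}{b^2}.
\end{equation}
Put $w_i:=(\zeta_{2i-1}-\zeta_{2i})/2$, and let $\chi_i$ be independent fair signs. The process
$$X'_i:=\tfrac12X_{2i}+\sum_{l\le i}\chi_lw_l$$
selects one step at random from each pair, so it is a copy of $X$.

Condition on the steps, and put $W:=\sum_{i\le2k}|\zeta_i|^2$. Cut $w_1,\dots,w_k$ greedily into consecutive blocks with $\sum|w_i|^2\le b^2$. In every block except the last this sum exceeds $b^2/2$, so the number of blocks is $m\le1+W/b^2$. By Kolmogorov's inequality, with probability at least $(3/4)^m$ the signed partial sums within every block have length at most $2b$. This event is invariant under the $2^m$ sign reversals of whole blocks. By the quoted theorem, one of these reversals keeps the sums at the ends of blocks within $4db$. Hence
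$$\PP\Big(\max_{i\le k}\Big|\sum_{l\le i}\chi_lw_l\Big|\le(4d+2)b\ \Big|\ \zeta\Big)\ge(3/8)^m\ge e^{-1-W/b^2}.$$

Let $E:=\{\max_{i\le2k}|X_i|\le2R\}$; we may assume that $\PP(E)>0$. By Jensen's inequality the left side of \eqref{halve} is at most $q(2k,2R)+1+\EE[W\mid E]/b^2$. Since $e^u\le1+2u$ on $[0,1]$,
$$\EE[W\mid E]\le\delta^2\log\frac{\EE e^{W/\delta^2}}{\PP(E)}\le\delta^2q(2k,2R)+4k\sigma^2.$$
This proves \eqref{halve}.

Now let $c:=16d+8$ and $r\ge2c\delta$. Put
$$R_i:=(3/2)^ir,\qquad q_i:=q(2^ik,R_i),\qquad u_i:=2^ik\sigma^2/R_i^2=(8/9)^iu_0.$$
Inequality \eqref{halve} with $R=3R_i/4$ and $b=R_i/c$ gives
$$q_i\le\big(1+\tfrac14(4/9)^i\big)q_{i+1}+1+4c^2u_i.$$
Stop at the first $i$ with $u_i\le1/2$. There $q_i\le\log2$ by Kolmogorov's inequality, and at earlier indices $1\le2u_i$. The product of all the factors is less than $2$. Therefore $q_0\le2\log2+18(2+4c^2)u_0$, as required.

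For a L\'evy process take the increments $\zeta_i$ over $k=2^l$ equal parts of $[0,T]$. Replace those longer than $2\delta$ by zero, recentre, and apply the bound just proved. Almost surely nothing is discarded for large $l$. The total length of the discarded increments is at most $\sum|\zeta_i|^2/(2\delta)$, which is bounded in $L^2$. So the total recentring tends to zero, and the estimate passes to the limit by Fatou's lemma.
\end{proof}

\section{\bf Proof of Lemma 4.1.}

\begin{proof}
$(i)$. {\it A linear piece.} We show that for $T,\eps>0$ and $\Lambda(\alpha)<\infty$
\begin{equation}\label{tube}
\liminf_{n\to\infty}\frac1v\log\PP\Big(\sup_{t\le T}|s_n(t)-\alpha t|<\eps\Big)\ge-T\Lambda(\alpha).
\end{equation}
Put $\kappa:=\eps/(2T)$. Take $0<r<\eps/4$, $\delta\le r/(2C)$, and $\alpha_n$ as in \eqref{rec}. The function
$$\lambda\mapsto\lambda\cdot\alpha_n-A_{n,\delta}(\lambda)-\kappa|\lambda|$$
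is non-negative at $0$ and does not exceed $\Lambda_{n,\delta}(\alpha_n)-\kappa|\lambda|$. So for large $n$ it attains its maximum $H_n$ at some $\lambda_n$, and
$$0\le H_n\le\Lambda(\alpha)+o(1),\qquad|\lambda_n|\le(\Lambda(\alpha)+1)/\kappa.$$
With $\beta_n:=\nabla A_{n,\delta}(\lambda_n)$, the first order condition gives
$$|\beta_n-\alpha_n|\le\kappa,\qquad H_n=\lambda_n\cdot\beta_n-A_{n,\delta}(\lambda_n).$$

Define a law $Q$ on trajectories over $[0,T]$ by the density
$$\exp\{v(\lambda_n\cdot s_n(T)-\langle T\rangle A_{n,\delta}(\lambda_n))\}\,{\bf 1}\{|\Delta s_n(t)|\le\delta\text{ for all }t\le T\}.$$
Under $Q$ the process is again a random walk or a L\'evy process. It has mean $\beta_n\langle t\rangle$, Gaussian covariance $\Sigma_n$ and jump measure $p\,\nu_n$. Here $p(x)=e^{v\lambda_n\cdot x}{\bf 1}\{|x|\le\delta\}$, multiplied by $e^{-vA_{n,\delta}(\lambda_n)/k_n}$ for random walks. From \eqref{psi}, in both cases,
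$$vH_n=\tfrac12v^2\lambda_n\cdot\Sigma_n\lambda_n+\int(p\log p-p+1)\,d\nu_n.$$
The centred process $X(t):=s_n(t)-\beta_n\langle t\rangle$ has jumps of length at most $2\delta$. Using $p\le e^2+(p\log p-p+1)$ and \eqref{deg}, we get
$$\EE_Q|X(T)|^2\le T\Big(\tr\Sigma_n+\int_{|x|\le\delta}|x|^2p\,d\nu_n\Big)\le T\delta^2vH_n+o(1).$$

For large $n$ the event $\{\sup_{t\le T}|X(t)|\le r\}$ is contained in the event in \eqref{tube}. On it the density is at most $\exp\{v(TH_n+r|\lambda_n|)\}$. By Lemma 6.2 the left side of \eqref{tube} is at least
$$-T\Lambda(\alpha)-\frac{r(\Lambda(\alpha)+1)}\kappa-\frac{CT\delta^2\Lambda(\alpha)}{r^2}.$$
Let $\delta\to0$ and then $r\to0$.

$(ii)$. {\it A jump.} Let $0<\eps<|x|$ and $\tau>0$, and let $O$ be the open ball of radius $\eps/2$ about $x$. Consider the event that $s_n$ has exactly one jump in $O$ during $(0,\tau]$, and that with this jump removed it stays within $\eps/4$ of zero up to time $\tau$. Decomposing according to the time of the jump and using $[{\bf L}]$, we see that its probability is at least
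$$(1-o(1))\,\tau\nu_n(O)\ge e^{-v(j(x)+o(1))}.$$

$(iii)$. {\it Piecewise linear functions.} Let $g$ have finitely many linear pieces and jumps, and be constant afterwards. Fix small $\eps'$ and $\tau$. On consecutive time intervals, require the event of $(i)$ for each linear piece and the event of $(ii)$ for each jump, in the order in which they occur in $g$ and with accuracy $\eps'$. For random walks the durations are rounded down to multiples of $1/k_n$. Finally, require that the process of increments after the last interval has norm less than $\eps'$. These events are independent, and the probability of the last tends to $1$. So their intersection has probability at least $e^{-v(J(g)+o(1))}$.

On the intersection take a piecewise linear $\theta$ that sends the jump times of $g$ to the corresponding jump times of $s_n$ and is a shift after the last of them. Since $g^c$ is Lipschitz, the right side of \eqref{r1}, with $f=s_n$, is at most $C_g(\eps'+\tau)+o(1)$, where $C_g$ depends only on $g$. This proves the lemma for $g$.

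$(iv)$. {\it The general case.} Let $J(f)<\infty$. Choose $U$ with $|f(t)|\le\eps(1+t)$ for $t\ge U$. Then choose $\delta<\eps$ with
$$\sum_{t\le U,\ |\Delta f(t)|\le\delta}|\pi\Delta f(t)|<\eps.$$
On $[0,U]$ the function $f_1:=(\pi f)^c+(f^\delta-\pi f^\delta)$ is within $\eps$ of $f^\delta$, and its jumps have length at most $\delta$. Hence its linear interpolation $f_2$ over a fine partition is within $3\eps$ of $f^\delta$. Let $g:=f_2+f-f^\delta$ on $[0,U]$, and let $g$ be constant afterwards. Then $\|f-g\|\le5\eps$. The jumps of $g$ are jumps of $f$, and $(\pi g)^c$ is a polygon inscribed in $(\pi f)^c$ up to time $U$. So $J(g)\le J(f)$, and $(iii)$ completes the proof.
\end{proof}

\section{\bf Proof of Lemma 4.2.}

\begin{proof}
Denote the limit in the lemma by $-H$. We may assume that $H<\infty$. By \eqref{r2} and the strong law, $s_n\in(f)_\eps$ has positive probability only if $|\EE s_n(1)-\lim f(t)/t|\le2\eps$. Since $|\EE s_n(1)|\le\|s_n\|$ a.s., we have $\EE s_n(1)\to0$. Hence $f\in\D^0$.

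Fix continuity points $0=t_0<\dots<t_m=U$ of $f$, vectors $\lambda_1,\dots,\lambda_m\in G$, and $\eta>0$. Take $\delta$ so small that Lemma 3.1 II applies to each $\lambda_i$, and different from the lengths of all jumps of $f$. Let $x_1,\dots,x_K$ be the jumps of $f$ on $[0,U]$ that are longer than $\delta$. By \eqref{r2}, for small $\eps$ the event $s_n\in(f)_\eps$ implies the following.

(1) On $[0,U]$ the process $Y$ has exactly $K$ jumps, and the $l$-th is within $4\eps(1+U)$ of $x_l$.

(2) $\max_i|Z(t_i)-f^\delta(t_i)|\le\omega(\eps)$, where $\omega(\eps)$ is non-random and tends to $0$ with $\eps$.

Event (1) depends only on $Y$, and we estimate it by \eqref{p2} and \eqref{j}. We estimate the conditional probability of (2) by the exponential Chebyshev inequality. For this, Lemma 6.1 is applied on $(t_{i-1},t_i]$, with the sequence tending to $\lambda_i$ from Lemma 3.1 II and with $c=A(\lambda_i)+2\eta$. Letting $n\to\infty$ and then $\eps\to0$, we obtain
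\begin{equation}\label{up}
\begin{split}
H\ge{}&\sum_{i=1}^m\big[\lambda_i\cdot(f^\delta(t_i)-f^\delta(t_{i-1}))-(t_i-t_{i-1})A(\lambda_i)\big]\\
&+\sum_{l=1}^Kj(x_l)-2\eta U.
\end{split}
\end{equation}

Take $\mu\in G$, a unit vector $e\in V$, and $\kappa>0$ with $\mu\pm\kappa e\in G$. Use \eqref{up} with $\eta=1$ and $\lambda_i=\mu\pm\kappa e$. One value of $\delta$ serves for all partitions and signs. Therefore
$$\kappa\sum_i|e\cdot(f^\delta(t_i)-f^\delta(t_{i-1}))|\le H-\mu\cdot f^\delta(U)+U\big(2+\max_\pm A(\mu\pm\kappa e)\big).$$
It follows that $\pi f$ has locally bounded variation.

Return to arbitrary fixed $t_i$ and $\lambda_i$. As $\delta\to0$, we have $\pi f^\delta\to(\pi f)^c$ on $[0,U]$. Let $\delta\to0$ and then $\eta\to0$ in \eqref{up}. The first sum in the resulting inequality is continuous in the $t_i$, so the interior points of the partition may now be arbitrary. Maximise over $\lambda_i$ by means of \eqref{dual}, then over partitions, and let $U\to\infty$. This gives $H\ge J(f)$.
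\end{proof}

\section{\bf Proof of Lemma 4.3.}

\begin{proof}
Fix $\eta>0$ and $q\in(0,1)$ with $qN-2\eta>N'$. We approximate $Z$ and $Y$ separately. The level $\delta$ is chosen in step $(ii)$. Recall \eqref{small}; in particular, $\lambda_n=\lambda$ in Lemma 3.1 II.

$(i)$. {\it Oscillations of $Z$.} Let $e_1,\dots,e_d$ be the coordinate vectors, and $\eps':=\eps/\sqrt d$. Choose $\kappa>0$ with $\pm\kappa e_l\in G$ and $A(\pm\kappa e_l)<\kappa\eps'/2$ for all $l$. By Lemmas 3.1 II and 6.1 there is $\delta_0$ such that, for each $\delta\le\delta_0$ and large $n$, the processes
$$\exp\{v\kappa(\pm e_l\cdot Z(t)-\eps'\langle t\rangle/2)\}$$
are supermartingales given $Y$. Take an integer $U\ge2N/(\kappa\eps')$. The maximal inequality gives
\begin{equation}\label{e1}
\PP(|Z(t)|>\eps t\text{ for some }t\ge U)\le2d\,e^{-vN}.
\end{equation}
Define $\tau_0:=0$ and
$$\tau_i:=(\tau_{i-1}+1)\wedge\inf\{t>\tau_{i-1}:|Z(t)-Z(\tau_{i-1})|\ge\eps\}.$$
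By the same inequality, given $Y$ and the past, the event $\tau_i<\tau_{i-1}+1$ has probability at most $2d\,e^{-v\kappa\eps'/2}$. With $K:=2U$ it follows that
\begin{equation}\label{e2}
\PP(\tau_K<U)\le2^K(2d)^Ue^{-vN}.
\end{equation}
Note that $K$ does not depend on $\delta$.

$(ii)$. {\it The cost of $Z$.} For $0<t\le1$ and $|z|\le2\eps$ put
$$\phi(t,z):=N\wedge\min_{|y-z|\le\eps/K}t\Lambda(y/t).$$
We claim that there is a finite set $F\subset G$ such that for all these $(t,z)$
\begin{equation}\label{fin}
\phi(t,z)\le\max_{\lambda\in F}\{\lambda\cdot z-tA(\lambda)\}+\eta/K.
\end{equation}
Let $\Gamma(t,z):=\sup_{\lambda\in G}\{\lambda\cdot z-tA(\lambda)\}$ for $t\ge0$. This function is non-increasing in $t$ and equals $t\Lambda(z/t)$ for $t>0$. As $(t,z)\to(t_0,z_0)$, the upper limit of $\phi$ is at most $N\wedge\Gamma(t_0,z_0)$. To see this, take $y=z_0t/t_0$ if $t_0>0$, and $y=z_0$ if $t_0=0$. Hence near each point of the compact set $[0,1]\times\{|z|\le2\eps\}$ a single $\lambda$ suffices in \eqref{fin}. The claim follows.

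Now fix $\delta\le\delta_0\wedge\eps$ such that $A_{n,\delta}(\lambda)-A_{n,\delta}(0)\le A(\lambda)+\eta/K$ for $\lambda\in F$ and large $n$. The vectors $z_i:=Z(\tau_i)-Z(\tau_{i-1})$ have length at most $2\eps$. Put
$$\Phi:=\sum_{i=1}^K\phi(\tau_i-\tau_{i-1},z_i).$$
We have $\langle\tau_i\rangle=\tau_i$. So \eqref{fin}, Lemma 6.1 and optional stopping give
\begin{equation}\label{Phi}
\EE[e^{v\Phi}\mid Y]\le|F|^Ke^{2\eta v}.
\end{equation}

Suppose that $\Phi<N$, and let $y_i$ be the minimisers in the definition of its terms. Let $g_1$ be the polygon through the points $(\tau_i,y_1+\dots+y_i)$, $0\le i\le K$, constant after $\tau_K$. Then $I(g_1)=\Phi$, and $|Z-g_1|\le4\eps$ on $[0,\tau_K]$. Outside the events in \eqref{e1} and \eqref{e2} we also have $|Z(t)-g_1(t)|\le2\eps t+\eps$ for $t\ge\tau_K$. Thus $\|Z-g_1\|\le4\eps$.

$(iii)$. {\it Jumps that are small relative to their time.} By $[{\bf S}]$, there is $c>0$ with $L_{2c}\subset\{|x|<\delta/4\}$. Condition $[{\bf T}]$ then gives, for large $n$,
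$$p_n:=\int_{|x|>\delta}|x|\,\nu_n(dx)\le e^{-cv}.$$
Take an integer $K'\ge N/c$ and put $r:=\eps/(4K')$. Write $Y=Y'+Y''$, where $Y'$ collects the jumps $(t,x)$ in
$$E:=\{(t,x):|x|>\delta,\ |x|>rt\}.$$

For $T=1,2,4,\dots$ let $W_T$ be the total length of the jumps on $[0,T]$ with $\delta<|x|\le rT$. If $\|Y''\|>\eps$, then $W_T>\eps T/2$ for some $T$. For large $n$ we have $\EE W_T\le Tp_n\le\eps T/4$. The variance of $W_T$ is at most $T\sigma_T^2$, where
$$\sigma^2_T:=\int_{\delta<|x|\le rT}|x|^2\nu_n(dx),\qquad\sum_T\frac{\sigma^2_T}{rT}\le2p_n.$$
We use Bennett's inequality in the following form: a centred sum of independent terms bounded above by $b$, with variance at most $\sigma^2$, exceeds $u$ with probability at most $(e\sigma^2/(bu))^{u/b}$. The same holds for compensated Poisson sums. With $b=rT$ and $u=\eps T/4$ we obtain
\begin{equation}\label{e3}
\PP(\|Y''\|>\eps)\le\sum_T\Big(\frac{4e\sigma^2_T}{\eps rT}\Big)^{K'}\le\Big(\frac{8ep_n}\eps\Big)^{K'}=O(e^{-vN}).
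\end{equation}

$(iv)$. {\it The remaining jumps.} We have $M_n(E)\le p_n/r$. By \eqref{p2},
\begin{equation}\label{e4}
\PP(Y'\text{ has more than }K'\text{ jumps})=O(e^{-vN}).
\end{equation}
Put
$$u(t,x):=N\wedge\inf\{j(y):|y-x|<\eps(1+t)/K'\},$$
and let $\Psi$ be the sum of $u$ over the jumps of $Y'$. If $u(t,x)\ge b>0$, then $t\le K'\dist(x,L_b)/\eps-1$. So $[{\bf T}]$ and the bound on $M_n(E)$ give, for each $b\ge0$,
$$M_n(E\cap\{u\ge b\})\le e^{-v(b\vee c-o(1))}.$$
Cutting the range of $u$ into finitely many intervals shorter than $(1-q)c$, we see that $\int_Ee^{qvu}dM_n\to0$. By \eqref{p3}, $\EE e^{qv\Psi}\le2$ for large $n$. Since $\Psi$ depends only on $Y$, \eqref{Phi} yields
\begin{equation}\label{e5}
\PP(\Phi+\Psi\ge N)\le2|F|^Ke^{-v(qN-2\eta)}.
\end{equation}

For large $n$ the union of the events in \eqref{e1}, \eqref{e2}, \eqref{e3}, \eqref{e4} and \eqref{e5} has probability at most $e^{-vN'}$. Outside it, replace each jump of $Y'$ by a nearly optimal $y$ from the definition of $u$. This gives a step function $g_2$ with
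$$\|Y'-g_2\|\le\eps,\qquad\Phi+\sum_tj(\Delta g_2(t))<N.$$
The function $g:=g_1+g_2$ has the required properties.
\end{proof}

\section{\bf Proof of Theorem 3.3.}

\begin{proof}
Admissibility is necessary by Lemma 3.1. Given an admissible pair, choose sequences $\alpha_i$ and $x_i\ne0$ such that $(\alpha_i,\Lambda(\alpha_i))$ and $(x_i,j(x_i))$ are dense in the finite parts of the two graphs. If $j=\infty$ off the origin, there are no $x_i$. Let $R_n$ be an integer exceeding $n+\max_{i\le n}(|\alpha_i|+|x_i|)$.

$I$. Put $k=k_n:=R_n^2$ and $v:=k^3$. For $i\le n$ give the law of $\xi_{n,1}$ the masses
$$e^{-(v/k)(\Lambda(\alpha_i)+1/n)}\ \text{ at }\alpha_i/k,\qquad e^{-v(j(x_i)+1/n)}\ \text{ at }x_i,$$
and put the remaining mass at $0$. Each displayed mass is at most $e^{-k}$, so $k\EE|\xi_{n,1}|\to0$. The maximal inequality for averages gives $[{\bf L}]$.

For an open ball $O$ at a positive distance from $0$ we have $-v^{-1}\log\nu_n(O)\to\inf_Oj$. So \eqref{j} holds. Keeping only the atom at $\alpha_i/k$ in $A_{n,\delta}$ gives $\Lambda_{n,\delta}(\alpha_i)\le\Lambda(\alpha_i)+1/n$ for large $n$. On the other hand, for $\lambda\in G$ and small $\delta$, property (c) gives
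$$A_{n,\delta}(\lambda)\le A(\lambda)+\frac kv\log(2n+1).$$
Together with \eqref{dual}, these two bounds prove \eqref{La}.

$II$. Here \eqref{small} holds, since it uses only the positivity of $\Lambda$. Suppose the pair arises from L\'evy processes. By Lemma 3.1 II and \eqref{rec}, $\Lim A_{n,\delta}=A$ on $G$. Hence for a suitable $\delta_n\to0$ the functions $A_{n,\delta_n}-A_{n,\delta_n}(0)$ converge to $A$ on a dense subset of $G$, and by convexity on all of $G$. They are the logarithms of the Laplace transforms of the infinitely divisible vectors $vs_n^{\delta_n}(1/v)$. Since $G$ is a neighbourhood of $0$, these vectors converge in distribution, and the limit has Laplace transform $e^A$ on $G$. The limit is infinitely divisible, and it is centred by \eqref{small}. This gives \eqref{LK}.

Conversely, assume \eqref{LK}. Write the closure of $G$ as an intersection of at most countably many half-spaces $\{\lambda\cdot u_i\le c_i\}$ with $|u_i|=1$ and $c_i>0$. Let $X_n$ be the centred L\'evy process with Gaussian covariance $\Sigma$ and with L\'evy measure $\Pi$ restricted to $|y|\le n$. Put $v:=R_n^4$. Let $s_n(t)$ be the sum of $X_n(vt)/v$ and an independent compound Poisson process with rates
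$$e^{-v(c_i/n+1/n^2)}\ \text{ at }u_i/n,\qquad e^{-v(j(x_i)+1/n)}\ \text{ at }x_i,\qquad i\le n.$$
The first summand has variance $O(t/v)$, and the jump measure of the second has first moment tending to $0$. The maximal inequalities give $[{\bf L}]$, and \eqref{j} holds as in part $I$.

For $\lambda\in G$ and small $\delta$ the Poisson part contributes $o(1)$ to $A_{n,\delta}(\lambda)$, so $A_{n,\delta}(\lambda)\to A(\lambda)$. If $\lambda\cdot u_i>c_i$ for some $i$, the atom at $u_i/n$ forces $A_{n,\delta}(\lambda)\to\infty$. Lemma 3.1 III now gives \eqref{La}.
\end{proof}

\section{\bf Appendix.}

\begin{proof}[Proof of Corollary 3.1]
Write $x=x_n$. By \eqref{dens}, $\Sigma$ is non-degenerate and
\begin{equation}\label{mom}
\EE|\xi|^2e^{\eta\ell(|\xi|)}<\infty\quad\text{for }0\le\eta<\min_{|y|=1}h(y).
\end{equation}
Doob's inequality on dyadic intervals gives $\EE\|s_n\|^2=O(n/x^2)$, so $[{\bf L}]$ holds.

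Fix $\lambda$ and put $u:=v\lambda/x$. Then $u\to0$, since $v\le\ell(x)$. By Potter's bounds for regularly varying functions, there is $y_0$ such that for $\delta\le1$ and $y_0\le|y|\le\delta x$
$$|u||y|\le|\lambda|\,\ell(x)|y|/x\le2|\lambda|\,\delta^{(1-\gamma)/2}\ell(|y|).$$
For small $\delta$, therefore, \eqref{mom} and dominated convergence give
$$\EE[e^{u\cdot\xi};|\xi|\le\delta x]=1+(\tfrac12+o(1))\,u\cdot\Sigma u+O(v/x^2).$$
Hence $A_{n,\delta}(\lambda)\to\lambda\cdot\Sigma\lambda/(2a)$. By Lemma 3.1 III, $\Lambda(\alpha)=\frac a2|\Sigma^{-1/2}\alpha|^2$. For this $\Lambda$ the functional $I$ is finite only on absolutely continuous functions.

On $\{|z|\ge\eps\}$ and for large $n$, the measure $\nu_n$ has density $|z|^{-d-2}e^{-vj_n(z)}$, where
$$j_n(z)=\frac{\log(x^2/n)}v+\big(h(z/|z|)+o(1)\big)\frac{\ell(x|z|)}v$$
uniformly in $z$. By regular variation, $j_n\to bh+c$ uniformly on compact sets not containing $0$. So $j=bh+c$, and $[{\bf S}]$ holds.

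Since $\ell$ is non-decreasing, for every $N$ we also have $j_n\ge N-o(1)$ uniformly on $\{|z|\ge\eps,\ j(z)\ge N\}$. For $\gamma=0$ this follows from $\ell(x|z|)\ge\ell(\eps x)\sim\ell(x)$. For $\gamma>0$ use uniform convergence on $\eps\le|z|\le R$, and $\ell(x|z|)\ge\ell(Rx)\sim R^\gamma\ell(x)$ on $|z|\ge R$, with $R$ large. The integrand in $[{\bf T}]$ vanishes outside this set and is at most $|z|$ on it. As $\int_{|z|\ge\eps}|z|^{-d-1}dz<\infty$, condition $[{\bf T}]$ holds.

Theorem 3.2 now applies. The restriction $f\in\D^0$ in \eqref{J} can be omitted, because it is implied by finiteness of the expression in the corollary.
\end{proof}

\end{document}
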